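# The second-order power of null augmentation and the square-root conjectures for BONuS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Lee and Katsevich found the first-order power of the masking procedure BONuS in two normal means models. They conjectured that, with $m$ tests, the power-optimal number of synthetic nulls is of order $\sqrt m$. We prove a second-order expansion for the power of the actual procedure in both models. Outside a countable set of signal strengths, it yields a dichotomy. Either the optimal number is asymptotic to an explicit multiple of $m/\sqrt d$, where $d$ is the dimension, or it stays bounded. We give closed-form conditions under which both conjectures hold, with a sharp constant, and we show that both fail for weak signals.

## 1. Setting and results

### 1.1 The model

We use the model of [CLK]. Fix $q,\gamma\in(0,1)$ and $h>0$. We observe
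$$X_j=hb_j\zeta_jv+Z_j\in\mathbb R^d,\qquad j\le m,$$
where $\|v\|=1$, $b_j\sim\mathrm{Ber}(\gamma)$, $Z_j\sim N(0,I_d)$, and all variables are independent.

BONuS appends $n$ independent $N(0,I_d)$ rows, for which we set $b_j=0$. (In [CLK], $n$ is called $\tilde m$.) Put $N=m+n$ and let $X$ be the resulting $N\times d$ matrix. There are two cases.

* **Case P (point mass).** Here $\zeta_j=1$, $\hat v$ is the normalized sum of all rows, and $S_j=\hat v^\top X_j$.
* **Case S (subspace).** Here $\zeta_j\sim N(0,1)$, $\hat v$ is the top eigenvector of $X^\top X$, and $S_j=|\hat v^\top X_j|$.

The Benjamini–Hochberg procedure (BH) at level $q$ is applied to the p-values $(1+\#\{k>m:S_k\ge S_j\})/(n+1)$, $j\le m$. Let TPP be the fraction of non-nulls rejected, with $0/0=0$. As in the simulations of [CLK], power means
$$\mathrm{Pow}(m,n)=E[\mathrm{TPP}].$$

Throughout, $m,d\to\infty$ with $d/m\to c\in[0,\infty)$. Put $\theta=\gamma h^2$. In Case S we assume the detectability condition $c<\theta^2$ of [CLK].

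Let $\phi$, $\bar\Phi$ and $H=\phi/\bar\Phi$ be the standard normal density, survival function and hazard. Define:

| | $G_0(t)$ | $G_1(t)$ | $\mu(c,r)^2$ |
|---|---|---|---|
| Case P | $\bar\Phi(t)$ | $\bar\Phi(t-\mu)$ | $h^4\gamma^2/(h^2\gamma^2+r)$ |
| Case S ($t\ge0$) | $2\bar\Phi(t)$ | $2\bar\Phi(t/\sigma)$, with $\sigma^2=1+\mu^2$ | $h^2(1-r/\theta^2)_+/(1+c/\theta)$ |

Write $g_i=-G_i'$, $H_i=g_i/G_i$, $F=(1-\gamma)G_0+\gamma G_1$ and $\rho=G_0/F$. For $\mu>0$ we have $H_0>H_1$, and $\rho$ decreases strictly from 1 to 0. The limiting BH power $\Psi=\Psi(\,\cdot\,;\gamma,\mu)$, as a function of the level, is defined by
$$\Psi(\rho(t))=G_1(t),\qquad \Psi(0)=0,\qquad\Psi(1)=1.$$
Finally, set
$$r=\frac{dN}{m^2},\qquad \mu_0=\mu(c,c),\qquad \Psi_\infty=\Psi(q;\gamma,\mu_0),\qquad \Psi_m=\Psi\big(q;\gamma,\mu(\tfrac dm,\tfrac dm)\big).$$
Thus $\Psi_\infty$ is the limiting power of the in-sample oracle of [CLK], and $\Psi_m$ is the same formula at the actual aspect ratio.

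### 1.2 Previous results

Theorems 1 and 2 of [CLK] show that the TPP converges in probability to $\Psi(q;\gamma,\mu(c,\lim r))$, without a rate. Their Theorem 3 and its subspace analogue give the expansion
$$\Psi_\infty-\eta_1/n-\eta_2n/m+o(1/n+n/m)$$
for a *deterministic proxy*, in which empirical counts are replaced by approximate expectations. Their Conjectures 1 (Case P) and 2 (Case S) state that the maximizer of the true power satisfies $n_{\rm opt}\asymp\sqrt m$.

Earlier guidance on choosing $n$ is heuristic [YLHF, MLMR]. For a score function fixed in advance, Mary and Roquain [MR] and Choi [Ch] bound the effect of finite calibration on power. In the same setting, Gazin [Ga] proves a central limit theorem for the TPP at scale $\min(n,m)^{-1/2}$. These results do not determine the term of order $1/n$ in the mean, on which the conjectures depend. I know of no previous proof or disproof of either conjecture.

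### 1.3 New results

Let $t_*=\rho^{-1}(q)$ and $u=G_0(t_*)$, and define
$$\beta(t)=1-\big(1-(1-\gamma)\rho(t)\big)\Big(1-\frac{H_1(t)}{H_0(t)}\Big)\in(0,1).$$
Write $\beta=\beta(t_*)$, and let $\lambda>0$ solve $\beta\lambda=1-e^{-\lambda}$. Put
$$\omega=\frac1{2(1-\beta)}-\frac1\lambda,\qquad A=\frac{\omega\, q\Psi'(q)-\frac12(1-u)\,q^2\Psi''(q)}{u}.\tag{1}$$

Next let $S_{(1)}>\dots>S_{(n)}$ be an ordered i.i.d. sample with survival function $G_0$. With $\max\emptyset=0$, put
$$K=\max\{k\le n:\ qF(S_{(k)})\ge k/(n+1)\},\qquad P_n=E[G_1(S_{(K)});\,K\ge1].\tag{2}$$
In the theorems, all these quantities are evaluated at $\mu=\mu_0$, and
$$B=-\partial_r\Psi(q;\gamma,\mu(c,r))\big|_{r=c}>0 .$$

**Theorem 1 (power of the actual procedure).** In both cases, the following hold for any sequence $n=n_m\ge1$.

(a) If $\limsup r<\infty$ (Case P) or $\limsup r<\theta^2$ (Case S), then
$$\mathrm{Pow}(m,n)=\Psi\big(q;\gamma,\mu(\tfrac dm,r)\big)+O(1/n+N/m^2).$$

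(b) If $n\to\infty$ and $n/m\to0$, then
$$\mathrm{Pow}(m,n)=\Psi_m-\frac{A+o(1)}n-\big(B+o(1)\big)\frac{dn}{m^2}.$$

(c) For fixed $n$, $\mathrm{Pow}(m,n)\to P_n$. Moreover, $n(\Psi_\infty-P_n)\to A$ as $n\to\infty$.

(d) If $\liminf r>c$, then $\limsup\mathrm{Pow}(m,n)<\Psi_\infty$.

By (c), the number
$$\kappa=\inf_{n\ge1}n(\Psi_\infty-P_n)$$
is finite and at most $A$. In each case it depends only on $(q,\gamma,\mu_0)$.

**Theorem 2 (dichotomy).** If $\kappa\ne0$, then $\mathrm{Pow}(m,\cdot)$ attains its maximum over all $n\ge1$ for large $m$. Let $n_{\rm opt}$ be any maximizer.

(a) If $\kappa>0$, then
$$n_{\rm opt}\sim\sqrt{\frac AB}\,\frac m{\sqrt d},\qquad \Psi_m-\mathrm{Pow}(m,n_{\rm opt})\sim2\sqrt{AB}\,\frac{\sqrt d}m .$$

(b) If $\kappa<0$, then $n_{\rm opt}=O(1)$ and $\mathrm{Pow}(m,n_{\rm opt})\to\max_nP_n>\Psi_\infty$.

**Theorem 3 (which alternative occurs).** Put $q_0=(1-\gamma)q$ and $p=H_1(t_*)/(H_0(t_*)-H_1(t_*))$.

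(a) We have $\kappa>0$ whenever
$$q_0(1-q_0)\frac{1-\Psi_\infty}{\Psi_\infty}\le p(1-2q_0-p)\qquad\text{(Case P)},\tag{3}$$
$$q(1-q_0)\frac{1-\Psi_\infty}{\Psi_\infty}\le p(1-q)\qquad\text{(Case S)}.\tag{4}$$
With the other parameters fixed, (3) holds for all large $h$ if $q_0<1/2$, and (4) holds for all small $q$ if $\mu_0>1$.

(b) For fixed $(q,\gamma)$, in both cases, $\kappa\le A<0$ for all small $\mu_0$. In Case P this also holds for fixed $(\gamma,c,h)$ and all small $q$.

(c) For fixed $(q,\gamma)$, we have $\kappa=0$ for at most countably many $\mu_0$.

So for $c>0$, Conjectures 1 and 2 are true under (3) and (4) respectively, with $n_{\rm opt}\sim\sqrt{Am/(cB)}$. Each is false on a nonempty open set of parameters. Conditions (3) and (4) are only sufficient: I do not give the boundary $\kappa=0$ in closed form, and I make no claim about $n_{\rm opt}$ on it.

The proxy of [CLK] has $\eta_2=cB$, which is the correct learning cost. Its calibration cost $\eta_1=q\Psi'(q)(1-u)/u$ differs from $A$.

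The following rounded values are illustrations and are not used in the proofs. Take $q=0.1$ and the default setting $(\gamma,c,h)=(0.2,0.2,4)$ of [CLK]. Then (3) reads $0.006\le0.052$ and (4) reads $0.084\le0.111$. The ratio $A/\eta_1$ is about $1.2$ in Case P and $0.8$ in Case S.

## 2. Facts about $\Psi$

We use $H(t)\sim t$ and $H'(t)\to1$ as $t\to\infty$, and Sampford's inequalities $0<H'<1$, $H''>0$ [Sa].

The threshold $t_*$ solves $G_1/G_0=(1-q_0)/(\gamma q)$. The left side has positive derivatives in $t$ and in $\mu$. Hence $t_*$ and $\Psi$ are real analytic in $(q,\gamma,\mu)$, and $\partial_\mu t_*<0$. Since $\Psi(q)=G_0(t_*)(1-q_0)/(\gamma q)$, we get $\partial_\mu\Psi>0$, and so $B>0$.

Put $\alpha(t)=(\log(g_1/g_0))'/(H_0-H_1)$. Differentiation gives
$$\frac{F'}F=-\beta(t)H_0,\qquad \frac{\rho'}\rho=-(1-\beta(t))H_0,\qquad \Psi'(\rho)=\frac{F^2}{\gamma G_0}\cdot\frac{H_1}{H_0-H_1}>0.$$
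The last fraction has logarithmic derivative $(\alpha-1)H_0$. Therefore
$$\frac{\rho\,\Psi''(\rho)}{\Psi'(\rho)}=\frac{2\beta(t)-\alpha(t)}{1-\beta(t)}\qquad\text{at }\rho=\rho(t).\tag{5}$$

## 3. The cost of finite calibration

Section 4 shows that BONuS is exactly a mixture of the following *reduced models*. There are three groups of scores: calibration ($i=\mathrm c$), null ($i=0$) and non-null ($i=1$). Their sizes are $k_{\rm c}=n$, $k_0=(1-\gamma)m$ and $k_1=\gamma m$. In this section, $\gamma$ is the exact non-null fraction.

* In Case P, the scores are independent, with survival functions $G_{\rm c}:=G_0$, $G_0$ and $G_1$.
* In Case S, groups c and 0 together are the absolute coordinates of a uniform point on the sphere of radius $\sqrt{n+k_0}$ in $\mathbb R^{n+k_0}$. Group 1 is obtained in the same way from an independent point on the sphere of radius $\sigma\sqrt{k_1}$ in $\mathbb R^{k_1}$.

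Let $\Pi(\gamma,\mu)$ be the expected TPP in the reduced model, and let $\nu=\min(n,m)$.

**Proposition 4.** Let $(\gamma,\mu)$ range over a compact subset of $(0,1)\times(0,\infty)$, and let $m\to\infty$.

(i) Uniformly, $\Pi=\Psi(q)+O(1/\nu)$.

(ii) If $(\gamma,\mu)$ converges, $n\to\infty$ and $n/m\to0$, then $n(\Psi(q)-\Pi)\to A$.

(iii) If $(\gamma,\mu)$ converges and $n$ is fixed, then $\Pi\to P_n$.

In (ii) and (iii), $A$ and $P_n$ are evaluated at the limiting parameters.

The proof combines the stopping-time view of BH [STS] with the overshoot analysis of nonlinear renewal theory [Wo].

Let $R_i(t)$ count the scores of group $i$ that exceed $t$, and put $Y_i=R_i/(k_iG_i)-1$. Let $\mathcal F_t$ reveal the values and indices of all scores at most $t$. Fix a small $\delta>0$ and let $I=[t_*-\delta,t_*+\delta]$, bounded away from 0 in Case S. Constants $C$ are uniform over the compact set.

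**Lemma 5.** After changing the scores on an event of probability $O(m^{-2})$, the following hold.

(A) The $L^4$ norm of $\sup_t|R_i/k_i-G_i|$ is $O(m^{-1/2})$ for $i=0,1$, and $O(\nu^{-1/2})$ for $i=\mathrm c$.

(B) $EY_i(t_*)=O(1/m)$ and $EY_{\rm c}(t_*)^2=(1-u)/(nu)+O(1/m)$.

(C) On $I$, the counting process $k_i-R_i$ has intensity $R_iH_i+k_i\epsilon_i$, where $\sup_{t\in I}\|\epsilon_i(t)\|_2=O(m^{-1/2})$.

*Proof.* In Case P, (A) is the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality, and (B) and (C) hold with zero errors.

In Case S, consider one spherical block, of dimension $k\ge m/C$, rescaled to radius $\sqrt k$. Its scores can be written $|\xi_j|/D$, with $\xi\sim N(0,I_k)$ and $D=\|\xi\|/\sqrt k$. We have $\sup_t|G_0(Dt)-G_0(t)|\le C|D-1|$ and $\|D-1\|_4=O(k^{-1/2})$. With DKW, this gives (A), both for each group and for the whole block. Any two coordinates of the sphere are within $O(1/k)$ of independent normals in total variation [DF]. This gives (B).

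For (C), let $J$ be the number of scores in the block that exceed $t$, and call their squares $z_1,\dots,z_J$. Put
$$x_j=z_j-t^2,\qquad L=\sum_jx_j,\qquad Q=\sum_j1/z_j.$$
Because the radius is fixed, $J$ and $L$ are $\mathcal F_t$-measurable. Given $\mathcal F_t$, the $x_j$ have density proportional to $\prod z_j^{-1/2}$ on the simplex $\{x_j>0,\ \sum x_j=L\}$. If $J\ge2$, each remaining score therefore has hazard $2t\,\pi(0)$, where $\pi$ is the conditional density of $x_1$.

Write $(x_2,\dots,x_J)=(L-x_1)y$, with $y$ in the unit simplex. The density $\psi$ of $(x_1,y)$ is proportional to $(L-x_1)^{J-2}\prod z_j^{-1/2}$. Integrating $\partial_{x_1}[(L-x_1)\psi]$ over $(x_1,y)$ gives
$$L\,\pi(0)=E\Big[J-1+\frac L{2z_1}-\sum_{j=1}^J\frac{x_j}{2z_j}\,\Big|\,\mathcal F_t\Big].$$
By exchangeability, the hazard is exactly
$$t\,E\Big[\frac QJ+\frac{J-2+t^2Q}L\,\Big|\,\mathcal F_t\Big].\tag{6}$$

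Note that $L/k=1-k^{-1}\sum\min(S_j^2,t^2)$, the sum being over the whole block. So (A) and integration by parts show that, uniformly on $I$ and up to $O(k^{-1/2})$ in $L^4$,
$$J/k=G_0,\qquad Q/k=G_0\cdot(H/t-1),\qquad L/k=G_0\cdot(1+tH-t^2).$$
At these values, (6) equals $H(t)+O(1/k)$.

Let $t^\dagger$ be the first time in $I$ at which $J/k$ or $L/k$, in either block, is at most a sufficiently small fixed constant. Such a time exists with probability $O(m^{-2})$. Before $t^\dagger$, the expression inside (6) is Lipschitz in $(J,Q,L)/k$. Conditional Jensen's inequality gives the bound in (C) on $\{t<t^\dagger\}$.

At time $t^\dagger$, redraw the remaining scores independently from the laws $G_i$ conditioned to exceed $t^\dagger$. Then $\epsilon_i=0$ afterwards, and (A) and (B) are preserved. ∎

**Proof of Proposition 4.** The modification in Lemma 5 changes $\Pi$ by $O(m^{-2})$. Put
$$W(t)=q(n+1)\frac{R_0(t)+R_1(t)}m-1-R_{\rm c}(t).$$
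BH rejects exactly the test scores above $\hat t=\inf\{t:W(t)\ge0\}$. The process $W$ starts negative. It moves upward only at calibration scores, by jumps of size 1.

For fixed $n$, the calibration scores converge in law to an i.i.d. sample, and the test survival functions converge uniformly. Ties in (2) have probability zero, so (iii) follows. We now prove (i) and (ii).

*Step 1: localization.* By (A), $\Delta=\sup_t|W/(n+1)-(qF-G_0)|$ has $L^4$ norm $O(\nu^{-1/2})$. The function $qF-G_0=F\cdot(q-\rho)$ has a simple zero at $t_*$. It is negative and bounded away from zero to the left of $I$. Hence $\min(|\hat t-t_*|,\delta)\le C\Delta$.

Let $T$ be the projection of $\hat t$ onto $I$. It is a stopping time, and
$$P(T\ne\hat t)=O(\nu^{-2}),\qquad \|T-t_*\|_4=O(\nu^{-1/2}).\tag{7}$$
Define the overshoot $\Omega=W(T)1\{T=\hat t\}\in[0,1)$.

*Step 2: moments at $T$.* By (C), on $I$ we have $dY_i=dM_i-(\epsilon_i/G_i)\,dt$, where $M_i$ is a martingale with
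$$d\langle M_i\rangle=(R_iH_i+k_i\epsilon_i)(k_iG_i)^{-2}\,dt.$$
Optional stopping, Cauchy–Schwarz and (7) give
$$|EY_i(T)-EY_i(t_*)|\le Cm^{-1/2}\int_0^\delta P(|T-t_*|\ge s)^{1/2}ds\le Cm^{-1/2}\int_0^\infty\min\Big(1,\frac1{\nu s^2}\Big)ds.$$
With (B), this yields
$$EY_i(T)=O\big((m\nu)^{-1/2}\big).\tag{8}$$
Similarly,
$$E\big(Y_{\rm c}(T)-Y_{\rm c}(t_*)\big)^2\le \frac Cn\big(E|T-t_*|+m^{-1/2}\big)+\frac Cm.$$
In the regime of (ii), the right side is $o(1/n)$. So in that regime
$$nEY_{\rm c}(T)^2\to(1-u)/u.\tag{9}$$

*Step 3: in the regime of (ii), $E\Omega\to\omega$.* Fix $L>1$. Let $\tau$ be the first time that $W\ge-L$, projected onto $I$. As in Step 1, $\tau-t_*\to0$ in probability. Also $W(\tau)\in[-L,1-L)$ with probability tending to one.

Put $t(x)=\min\{\tau+x/(ng_0(t_*)),\,t_*+\delta\}$. For fixed $x$, Cauchy–Schwarz gives
$$n\int_\tau^{t(x)}|\epsilon_i|\le C\Big(nx\int_I\epsilon_i^2\Big)^{1/2}=O_P\big(\sqrt{n/m}\big).$$
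So the compensator of $(n/k_i)\big(R_i(\tau)-R_i(t(x))\big)$ is $xg_i(t_*)/g_0(t_*)+o_P(1)$. By monotonicity, this holds locally uniformly in $x$.

For $i=0,1$, the martingale part has predictable variation $O_P(n/m)$, so it vanishes by Lenglart's inequality. The test scores therefore contribute $-\beta x+o_P(1)$ to $W(t(x))-W(\tau)$, because $-qF'(t_*)/g_0(t_*)=\beta$.

For $i=\mathrm c$, the time-change theorem represents the count as a unit Poisson process, independent of $\mathcal F_\tau$, evaluated at the compensator $x+o_P(1)$. Hence, for each fixed $j$, the value of $W$ at the $j$th calibration score after $\tau$ is
$$W(\tau)+\Sigma_j+o_P(1),\qquad \Sigma_j=\sum_{l\le j}(1-\beta E_l).$$
Here the $E_l$ are independent standard exponentials, independent of $W(\tau)$.

This walk has positive drift, and each $\Sigma_j$ has a bounded density. Thus $\Omega$ differs by $o_P(1)$ from the overshoot of $\Sigma$ above the level $-W(\tau)>L-1$.

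We use the following form of the renewal theorem [Wo, Ch. 2]. For a nonlattice walk with finite positive drift, the overshoot above a level tending to infinity converges in law, with limiting density $P(\inf_{j\ge1}\Sigma_j>y)/E\Sigma_1$ on $y>0$.

By the choice of $\lambda$, $e^{-\lambda\Sigma_j}$ is a martingale. For $0<y<1$, the undershoot at the first $j\ge1$ with $\Sigma_j\le y$ is exponential with mean $\beta$. Optional stopping gives $P(\inf_{j\ge1}\Sigma_j\le y)=e^{-\lambda(1-y)}$. The limiting mean overshoot is therefore
$$\frac1{1-\beta}\int_0^1y\big(1-e^{-\lambda(1-y)}\big)\,dy=\omega\in(0,1).$$
All overshoots are bounded by 1. Letting $m\to\infty$ and then $L\to\infty$ proves $E\Omega\to\omega$.

*Step 4: expansion.* Evaluate all functions at $T$, and set
$$V=\frac n{n+1}Y_{\rm c}+\frac{1+\Omega-G_0}{(n+1)G_0}.$$
On $\{T=\hat t\}$, the equation $W(T)=\Omega$ reads
$$q\big[(1-\gamma)(1+Y_0)+\gamma(1+Y_1)G_1/G_0\big]=1+V.$$
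Also $\mathrm{TPP}=(1+Y_1)\Psi(\rho(T))$ on this event. Eliminating $G_1/G_0$ gives, when $Y_1>-1$,
$$\mathrm{TPP}=(1+Y_1)\,\Psi\bigg(\Big[1-\gamma+\frac{(1+V)/q-(1-\gamma)(1+Y_0)}{1+Y_1}\Big]^{-1}\bigg).$$
The right side is smooth in $(V,Y_0,Y_1)$ near the origin. At $Y_0=Y_1=0$ it equals $\Psi(q/(1+V))$.

The variables $V,Y_0,Y_1$ are bounded, with $L^4$ norms $O(\nu^{-1/2})$, $O(m^{-1/2})$ and $O(m^{-1/2})$. So Taylor's formula applies outside an event of probability $O(\nu^{-2})$. Using (8), we obtain
$$\Pi=\Psi(q)-q\Psi'(q)\,EV+\big(q\Psi'(q)+\tfrac12q^2\Psi''(q)\big)EV^2+O\big((m\nu)^{-1/2}+\nu^{-3/2}\big).$$

Both $EV$ and $EV^2$ are $O(1/\nu)$, the first by (8). This proves (i). In the regime of (ii), (8), (9) and Step 3 give
$$nEV\to\frac{1-u+\omega}u,\qquad nEV^2\to\frac{1-u}u,$$
and the remainder is $o(1/n)$. Substitution gives (1). ∎

## 4. The cost of learning

Return to the model of Section 1. Let $m_1=\sum b_j$, $\hat\gamma=m_1/m$ and $\varepsilon=N/m^2=r/d\ge1/m$.

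Write $Y\approx y$ if there is an event $\mathcal E$ such that each of
$$P(\mathcal E^c),\qquad E[(Y-y)1_{\mathcal E}],\qquad E[|Y-y|^21_{\mathcal E}]$$
is $O(\varepsilon)$. By Cauchy–Schwarz, we may remove any further event of probability $O(\varepsilon)$ from $\mathcal E$. By Chebyshev's inequality and Taylor's formula, $\approx$ is preserved by functions of finitely many variables that are uniformly $C^2$ near the target point. Clearly $\hat\gamma\approx\gamma$.

**Lemma 6.** Let $\mathbf J$ be a random symmetric tridiagonal matrix of size $k_*\le C/\varepsilon$. Let its diagonal entries be $\theta1_{\{k=1\}}+\delta_k$ and its squared off-diagonal entries be $r+\delta'_k$, and set $\delta'_{k_*}=-r$. Suppose that:

* $(\theta,r)$ stays in a compact subset of $\{\theta>0,\ 0\le r<\theta^2\}$, and $\varepsilon\to0$;
* each of $\delta_k,\delta_k'$ has mean in $[-Ck\varepsilon,0]$ and centered $L^4$ norm at most $C\sqrt\varepsilon$.

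Then the squared first coordinate $\eta$ of the top unit eigenvector satisfies $\eta\approx1-r/\theta^2$.

*Proof.* Put $s=(\theta+\sqrt r)/2$ and $z_0=\theta+r/\theta>s+r/s$. Choose a small constant $a>0$ such that, with a uniform gap,
$$z_1:=s+a+(r+a)/s<z_0.$$
Let $\mathcal E$ be the event that all $\delta_k,\delta_k'$ are at most $a$. Then $P(\mathcal E^c)\le Ck_*\varepsilon^2=O(\varepsilon)$.

For $\operatorname{Re}z\ge z_1$, the map $f\mapsto1/(z-rf)$ is a contraction of the disc $|f|\le1/s$, with constant $\varrho=r/s^2<1$. Its fixed point $f(z)$ is analytic and satisfies $z=1/f+rf$. Define
$$f_{k_*+1}=f,\qquad f_k=\big(z-\delta_k-(r+\delta_k')f_{k+1}\big)^{-1}.$$
On $\mathcal E$, induction gives $\operatorname{Re}(1/f_k)\ge s$.

Let $\mathbf J_0$ be $\mathbf J$ with $\theta$ subtracted from its first diagonal entry. By Schur complements, $f_1$ is the $(1,1)$ entry of $(z-\mathbf J_0)^{-1}$, and $\det(z-\mathbf J_0)=\prod_{k\le k_*} f_k^{-1}\neq0$. By interlacing, $\mathbf J$ has at most one eigenvalue above $z_1$.

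Put $e_k=(f_k-f)1_{\mathcal E}$. On $\mathcal E$,
$$e_k=f_kf\,(\delta_k+\delta_k'f_{k+1}+re_{k+1}).\tag{10}$$
Hence $\|e_k\|_2\le\varrho\|e_{k+1}\|_2+Ck\sqrt\varepsilon$, which gives $\|e_k\|_2\le Ck\sqrt\varepsilon$.

Replacing $f_k$ and $f_{k+1}$ by $f$ on the right of (10) therefore costs $O(k^2\varepsilon)$ in $L^1$. The means of $\delta_k1_{\mathcal E}$ and $\delta_k'1_{\mathcal E}$ are $O(k\varepsilon)$. It follows that $|Ee_k|\le\varrho|Ee_{k+1}|+Ck^2\varepsilon$. Thus $f_1(z)\approx f(z)$, uniformly in $z$.

Let $\mathcal C$ be the circle about $z_0$ of radius $(z_0-z_1)/2$. The function $1-\theta f$ vanishes only at $z_0$, and the zero is simple. Cauchy's formula on the circle of twice the radius gives $\|\sup_{\mathcal C}|e_1|\|_2=O(\sqrt\varepsilon)$. So we may shrink $\mathcal E$ to ensure that $\theta|e_1|<\frac12|1-\theta f|$ on $\mathcal C$.

By Rouché's theorem, $1-\theta f_1=\det(z-\mathbf J)/\det(z-\mathbf J_0)$ has exactly one zero inside $\mathcal C$. This zero is the top eigenvalue of $\mathbf J$. The $(1,1)$ entry of $(z-\mathbf J)^{-1}$ is $f_1/(1-\theta f_1)$. Expanding it in $e_1$ gives
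$$\eta=\frac1{2\pi i}\oint_{\mathcal C}\frac{f_1\,dz}{1-\theta f_1}\approx\frac1{2\pi i}\oint_{\mathcal C}\frac{f\,dz}{1-\theta f}=1-\frac r{\theta^2}.\qquad∎$$

**Proposition 7.** There is a random signal parameter ($\hat\mu$ in Case P, $\hat\sigma$ in Case S) such that, given this parameter and $b$, the ranks of the BONuS scores have exactly the law of the corresponding reduced model. In Case S, put $\hat\mu=\sqrt{(\hat\sigma^2-1)_+}$. Then:

(i) under the hypothesis of Theorem 1(a), $\hat\mu\approx\mu(d/m,r)$;

(ii) for every sequence $n$, $\hat\mu\le\mu(d/m,r)+o_P(1)$.

*Proof in Case P.* Let $\bar Z$ be the average of all $N$ noise rows. The direction $\hat v$ is a function of $(b,\bar Z)$, which is independent of $(Z_j-\bar Z)_j$. So, given $(b,\bar Z)$, the vector $(\hat v^\top(Z_j-\bar Z))_j$ has the law of $(\xi_j-\bar\xi)_j$, with $\xi\sim N(0,I_N)$.

A common shift does not affect ranks. The ranks therefore have the law of those of $\hat\mu b_j+\xi_j$, where $\hat\mu=h\hat v^\top v$.

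Moreover, $m^{-1}\sum_{j\le N}X_j=h\hat\gamma v+\sqrt\varepsilon\,N(0,I_d)$. Hence
$$\hat\mu=\frac{hD_1}{\sqrt{D_1^2+D_2}},\qquad D_1=h\hat\gamma+\sqrt\varepsilon\,N(0,1),\qquad D_2\sim\varepsilon\chi^2_{d-1}.$$
For bounded $r$, we have $D_1\approx h\gamma$ and $D_2\approx r$, which proves (i). If $r\to\infty$, then $D_1/\sqrt r\to0$ and $D_2/r\to1$ in probability, so $\hat\mu\to0$. Passing to subsequences gives (ii).

*Proof in Case S.* Let $\mathsf P_i$ be the projection of $\mathbb R^N$ onto the coordinates with $b_j=i$, and let $N_i$ be its rank. Given $b$, the law of $X$ is invariant under left multiplication by $O(N_0)\times O(N_1)$. This action leaves $X^\top X$, and hence $\hat v$, unchanged.

So, given their norms, $\mathsf P_0X\hat v$ and $\mathsf P_1X\hat v$ are independent and uniform on spheres. Up to a common scale, this is the reduced model with
$$\hat\sigma^2=\frac{\|\mathsf P_1\hat u\|^2/N_1}{\|\mathsf P_0\hat u\|^2/N_0},$$
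where $\hat u$ is the top unit eigenvector of $XX^\top$.

Take $v$ to be the first coordinate vector, and write $X=[x,Z']$. Given $b$, the entries of $x$ are independent $N(0,1+h^2b_j)$. The matrix $Z'$ is standard Gaussian and independent of $(b,x)$. Put $e=x/\|x\|$ and write
$$\hat u=\sqrt\eta\,e+\sqrt{1-\eta}\,w .$$
Given $(b,x,\eta)$, the vector $w$ is uniform on the unit sphere of $e^\perp$, by rotational invariance of $Z'$. (A similar decomposition is used in [CLK].)

Put $\ell=1+\theta m/N$. We may assume $N_i\ge m/C$. The following relations hold even with $1/m$ in place of $\varepsilon$:
$$\frac N{N_i}\|\mathsf P_ie\|^2\approx\frac{1+ih^2}\ell,\qquad \frac N{N_i}\|\mathsf P_iw\|^2\approx1,\qquad \sqrt{\eta(1-\eta)}\,\frac N{N_i}\langle \mathsf P_ie,w\rangle\approx0.\tag{11}$$
Indeed, the first variable is the ratio of the averages $\|\mathsf P_ix\|^2/N_i$ and $\|x\|^2/N$. The second has conditional mean $\frac N{N_i}\cdot\frac{N_i-\|\mathsf P_ie\|^2}{N-1}=1+O(1/m)$ and conditional variance $O(1/N_i)$. The third has conditional mean zero and conditional variance at most $2/N_i$ times the first.

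It remains to estimate $\eta$. We use Householder bidiagonalization of a Gaussian matrix ([DE]; see [BV] for the spiked version). In an orthonormal basis starting with $e$, the matrix $XX^\top$ is zero outside a tridiagonal block of size $k_*=\min(d,N)$. This block has diagonal entries $Q'_{k-1}+Q_k$ and squared off-diagonal entries $Q_kQ'_k$. Here
$$Q_0'=\|x\|^2,\qquad Q_k\sim\chi^2_{d-k},\qquad Q'_k\sim\chi^2_{N-k}\quad(k\ge1)$$
are independent, and $\chi_0^2=0$.

Subtract $(N+d)$ times the identity from the block and divide by $m$. The result $\mathbf J$ has the form in Lemma 6, with
$$E\delta_k=\frac{1-2k}m,\qquad E\delta'_k=-\frac{k(N+d-k)}{m^2}.$$
Since $d\le CN$, the centered $L^4$ norms are $O(\sqrt\varepsilon)$ and $O(\sqrt{r\varepsilon})$ respectively. Also $k_*\le d=r/\varepsilon$.

Under the hypothesis of (i), Lemma 6 gives $\eta\approx\eta_0:=1-r/\theta^2$. Then (11) gives
$$\hat\sigma^2\approx1+\frac{h^2\eta_0}{1+(\ell-1)(1-\eta_0)}=1+\mu(d/m,r)^2,$$
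because $(\ell-1)(1-\eta_0)=d/(m\theta)$. This proves (i).

For (ii), it remains to treat subsequences along which $r$ tends to a limit in $[\theta^2,\infty]$. The matrix $\mathbf J/\sqrt r$ satisfies the size and moment conditions of Lemma 6, with $(\theta,r,\varepsilon)$ replaced by $(\theta/\sqrt r,1,1/d)$.

The top eigenvalue is convex in the first diagonal entry, with derivative $\eta$. So raising $\theta/\sqrt r$ to a fixed $\theta'>1$ can only increase $\eta$. Lemma 6 then gives $\eta\le1-\theta'^{-2}+o_P(1)$. Hence $\eta\to0$ in probability, and $\hat\sigma\to1$ by (11). ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Under the hypothesis of (a), Proposition 7 gives an event $\mathcal E$ on which $(\hat\gamma,\hat\mu)$ lies in a fixed compact subset of $(0,1)\times(0,\infty)$, and
$$\mathrm{Pow}=E[\Pi(\hat\gamma,\hat\mu)1_{\mathcal E}]+O(\varepsilon),\qquad E[\Psi(q;\hat\gamma,\hat\mu)1_{\mathcal E}]=\Psi\big(q;\gamma,\mu(\tfrac dm,r)\big)+O(\varepsilon).$$
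Proposition 4(i) now gives (a).

For (b), the variable $n\big(\Psi(q;\hat\gamma,\hat\mu)-\Pi(\hat\gamma,\hat\mu)\big)1_{\mathcal E}$ is bounded, by Proposition 4(i). It tends to $A$ in probability, by Proposition 4(ii). So its mean tends to $A$. Also $\varepsilon=o(1/n)$ and $r-d/m=dn/m^2\to0$. A first-order expansion in $r$ proves (b).

The first claim of (c) follows in the same way from Proposition 4(iii). For the second, choose for each $n$ an $m=m(n)$ so large that
$$|\mathrm{Pow}(m,n)-P_n|,\qquad|\Psi_m-\Psi_\infty|,\qquad n/m$$
are all at most $n^{-2}$. Then apply (b).

For (d), note that $n\to\infty$. By Proposition 7(ii), there is $\mu_1\in(0,\mu_0)$ such that $\hat\mu\le\mu_1$ with probability tending to one. Raising the non-null scores lowers their p-values and leaves the other p-values unchanged, so it enlarges the BH rejection set. Thus power in the reduced model is monotone in the signal parameter. Proposition 4(i) gives $\limsup\mathrm{Pow}\le\Psi(q;\gamma,\mu_1)<\Psi_\infty$. ∎

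**Proof of Theorem 2.** (a) Here $A\ge\kappa>0$. Put $n_0=\lceil\sqrt{A/B}\,m/\sqrt d\rceil$, so that $n_0\to\infty$ and $n_0/m\to0$. By Theorem 1(b), the loss $\Psi_m-\mathrm{Pow}(m,n_0)$ is asymptotic to $2\sqrt{AB}\sqrt d/m$.

Take any sequence $n$ with $\mathrm{Pow}(m,n)\ge\mathrm{Pow}(m,n_0)$. It has no subsequence of any of the following types.

* *$n$ is constant.* The loss would tend to $\Psi_\infty-P_n>0$.
* *$\liminf r>c$.* This is excluded by Theorem 1(d).
* *$r\to c$ and $\liminf n/m>0$.* By Theorem 1(a), the loss would be $(B+o(1))dn/m^2+O(n/m^2)$. This is at least of order $d/m\gg\sqrt d/m$.

Hence $n\to\infty$ and $n/m\to0$. By Theorem 1(b), the loss is
$$(1+o(1))\sqrt{AB}\,\frac{\sqrt d}m\Big(\frac{n_0}n+\frac n{n_0}\Big),$$
which forces $n/n_0\to1$. In particular, for large $m$ only finitely many $n$ do at least as well as $n_0$. So maximizers exist, and (a) follows.

(b) Some $P_n$ exceeds $\Psi_\infty=\lim_nP_n$, so $\max_nP_n$ is attained. Along any sequence $n\to\infty$, Theorem 1(a) and (d) give $\limsup\mathrm{Pow}\le\Psi_\infty$. So the maximization reduces to a fixed finite set of $n$, and Theorem 1(c) completes the proof. ∎

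## 6. Proof of Theorem 3

**Lemma 8.** If the tangent line $\mathcal L(x)=\Psi(q)+\Psi'(q)(x-q)$ satisfies $\mathcal L\ge\Psi$ on $[0,1]$, then $\kappa>0$.

*Proof.* The hypothesis gives $\Psi''(q)\le0$, so $A>0$. By Theorem 1(c), it suffices to show that $P_n<\Psi_\infty$ for each $n$.

The variables $U_k=G_0(S_{(k)})$ are uniform order statistics. As $k$ decreases, $(n+1)U_k/k$ is a mean-one martingale, and $K'=\max(K,1)$ is a stopping time.

Let $\hat\rho=\rho(S_{(K)})$ if $K\ge1$, and $\hat\rho=0$ otherwise. By (2), $\hat\rho<q(n+1)U_{K'}/K'$ almost surely. Hence $E\hat\rho<q$, and
$$P_n=E\Psi(\hat\rho)\le \mathcal L(E\hat\rho)<\Psi_\infty.\qquad∎$$

**Lemma 9.** In Case S, $\beta(t)$ is strictly decreasing, $\alpha(t)$ is increasing, and $\alpha\le1$.

*Proof.* Put $j(t)=t(H(t)-t)=tH'(t)/H(t)$. Let $D$ have density proportional to $e^{-tx-x^2/2}$ on $x>0$, with cumulants $c_1,c_2,\dots$. Then $c_1=H-t>0$ and $c_k'=-c_{k+1}$. In particular, $c_3=H''>0$.

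Integration by parts gives $j=1-ED^2=1-c_2-c_1^2$. Therefore
$$j'=c_3+2c_1c_2>0,\qquad -j''=c_4+2c_2^2+2c_1c_3=\operatorname{Var}\big((D-c_1)^2\big)+2c_1c_3>0.$$

The logarithmic derivative of $H_1/H_0$ is $(j(t/\sigma)-j(t))/t<0$. Since $\rho$ also decreases, $\beta(t)$ decreases strictly.

Next, $(\log(g_1/g_0))'=t(1-\sigma^{-2})$, so
$$\frac1{\alpha(t)}=1+\frac{j(t)-j(t/\sigma)}{t^2(1-\sigma^{-2})}=1+\frac1{1-\sigma^{-2}}\int_{1/\sigma}^1\frac{j'(ts)}t\,ds .$$
This is at least 1 and is decreasing in $t$. ∎

**Part (a), Case P.** The function $(\log H)'=H-t$ decreases, so $H_1/H_0$ increases in $t$. The quantity $\log(G_0/G_1)$ decreases in $t$, and
$$\frac{d\log G_1}{d\log(G_0/G_1)}=\frac{H_1}{H_0-H_1}.$$
So $\log G_1$ is a concave function of $\log(G_0/G_1)$, with slope $p$ at $t_*$.

Parametrize $\rho\in(0,1)$ by $\rho=q(1+(1-q_0)y)$. Since $G_0/G_1=\gamma\rho/(1-(1-\gamma)\rho)$, we obtain
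$$\Psi(\rho)\le\Psi_\infty\Big(\frac{1+(1-q_0)y}{1-q_0y}\Big)^p,\qquad \mathcal L(\rho)=\Psi_\infty(1+py).$$

Condition (3) implies $p<1-2q_0$. Hence $1+py>0$ throughout, and $y_0:=(1-2q_0-p)/(q_0(1-q_0))>0$. The function
$$\log(1+py)-p\log\frac{1+(1-q_0)y}{1-q_0y}$$
vanishes at $y=0$, and its derivative has the sign of $y(y_0-y)$. So $\mathcal L\ge\Psi$ for $y\le y_0$. For $y\ge y_0$, (3) gives $\mathcal L\ge\Psi_\infty(1+py_0)\ge1\ge\Psi$. Lemma 8 applies.

As $h\to\infty$, we have $\mu_0\to\infty$, while $t_*$ decreases to a finite limit. Then $p\to0$ and
$$\frac{1-\Psi_\infty}{p\,\Psi_\infty}=\frac{H_0(t_*)-H_1(t_*)}{H(\mu_0-t_*)}\to0.$$
So (3) eventually holds if $q_0<1/2$.

**Part (a), Case S.** By Section 2, $q\Psi'(q)=\Psi_\infty\,p/(1-q_0)$. So (4) says exactly that $\mathcal L(1)\ge1$.

By (5) and Lemma 9, there is $\rho_1\in[0,1]$ such that $\Psi$ is concave on $[0,\rho_1]$ and strictly convex on $[\rho_1,1]$. If $q\ge\rho_1$, then $\mathcal L(1)<\Psi(1)=1$, contradicting (4). So $q<\rho_1$, and $\mathcal L\ge\Psi$ on $[0,\rho_1]$. The inequality also holds at 1, and therefore on $[\rho_1,1]$ by convexity. Lemma 8 applies.

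As $q\to0$, we have $t_*\to\infty$ and $p\to1/\mu_0^2$. Also $q/\Psi_\infty\asymp G_0(t_*)/G_1(t_*)^2$, which tends to 0 when $\sigma^2>2$. So (4) eventually holds if $\mu_0>1$.

**Part (b).** By (1) and (5), $A$ has the sign of
$$\omega+(1-u)\,\frac{\alpha(t_*)-2\beta}{2(1-\beta)}.\tag{12}$$
In each of the stated limits, $t_*\to\infty$ and $H_1(t_*)/H_0(t_*)\to1$. So $u\to0$ and $\beta\to1$.

In Case P, $\alpha(t_*)=\mu_0/(H(t_*)-H(t_*-\mu_0))\to1$. In Case S, $\alpha\le1$ by Lemma 9. Since $\omega<1$, expression (12) tends to $-\infty$.

**Part (c).** If $\kappa=0$, then either $A=0$ or $P_n=\Psi_\infty$ for some $n$. It suffices to show that $A$ and each $P_n-\Psi_\infty$ are real analytic in $\mu_0>0$ and not identically zero. For $A$, this follows from the implicit function theorem and part (b).

For $k<q(n+1)$, let $t_k$ solve $qF(t_k)=k/(n+1)$. It is analytic in $\mu_0$. For the other $k\le n+1$, let $t_k$ be the lower endpoint of the support.

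Almost surely, $K=k$ exactly when $S_{(k)}\le t_k$ and $S_{(l)}>t_l$ for all $l>k$. Integrating out the other order statistics gives
$$P_n=\sum_{k=1}^n\int_{t_{k+1}}^{t_k}G_1(t)\,\pi_k\big(G_0(t),G_0(t_{k+1}),\dots,G_0(t_n)\big)\,g_0(t)\,dt,$$
where the $\pi_k$ are polynomials that do not depend on $\mu_0$. Near each positive $\mu_0$, the function $G_1(t)$ extends holomorphically in $\mu_0$, with a bound uniform in $t$. So $P_n$ is analytic.

If $q(n+1)\le1$, then $P_n=0<\Psi_\infty$. Otherwise put $u_1=1/(q(n+1))<1$. Since $G_1\ge F\ge G_0$, the event $G_0(S_{(1)})\ge u_1$ implies $K\ge1$ and $G_1(S_{(K)})\ge u_1$. Hence $P_n\ge u_1(1-u_1)^n$ for every $\mu_0$, whereas $\Psi_\infty\to0$ as $\mu_0\to0$. So $P_n-\Psi_\infty$ is not identically zero. ∎
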